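\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Rigidity of Vector Rogue Waves in a Two-Mode Nonlinear Fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rational rogue waves of arbitrary order in a two-mode fiber with arbitrary dispersion and Kerr coefficients. Outside the integrable Manakov case, we prove that they exist if and only if the two modes are matched in dispersion, group velocity and nonlinear phase shift, and the common nonlinearity is focusing. Both modes then carry the same scalar rogue wave. Thus a single rational rogue wave with two different profiles, such as a bright-dark one, forces the system to be integrable. For nonresonant coefficients we also prove that every meromorphic solution of finite order, bounded together with its time derivative, is a travelling wave or a scalar wave. Consequences for birefringent fibers are discussed.
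\end{abstract}

\maketitle

\section{Introduction}

A rogue wave (RW) grows out of a continuous background and returns to it. Its standard model is Peregrine's rational solution of the nonlinear Schr\"odinger equation (NLSE) \cite{Peregrine}, which has been produced in an optical fiber \cite{Kibler}. Two coupled modes allow more structures. For the integrable Manakov system \cite{Manakov}, rational and semi-rational vector waves were constructed in \cite{GuoLing,Baronio12,ZhaoLiu}. In particular, Zhao and Liu \cite{ZhaoLiu} sorted the one-step Darboux solutions into three families, which contain dark RWs and pairs of RWs. They wrote the model with two dispersion coefficients and solved it when these are equal.

Later work has given higher-order vector RWs \cite{LingGuoZhao}, the defocusing and mixed cases \cite{Baronio14,Mixed}, the link with baseband modulation instability \cite{Baronio14}, and the asymptotics of large RW patterns \cite{Deng,ChenWu}. Dark RWs have also been observed \cite{Frisquet,Baronio18}. All of these results concern the Manakov system. In many fibers, however, self- and cross-phase modulation differ, or the modes have different dispersion \cite{Agrawal}. For such coefficients the known results on RWs are the reduction to a scalar NLSE and numerical simulations \cite{Bludov,AH}. The integrability test of Zakharov and Schulman \cite{ZS} and the Painlev\'e test \cite{STL} single out the Manakov case. These tests concern the general solution and do not exclude particular exact solutions. Indeed, nonintegrable coupled equations do have exact solitary waves.

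In this paper we decide the existence of rational RWs for every mutually coupled two-mode Kerr system outside the Manakov case, on every plane wave background with both modes present. We assume no Lax pair and no bound on the degree, and there are no exceptional values of the coefficients. We also obtain a similar result, for nonresonant coefficients, in a class that includes breathers and semi-rational waves. To our knowledge both results are new. The method draws on Laurent expansions at movable poles \cite{WTC}, on the pole dynamics of rational solutions \cite{AMM,Krichever}, and on the use of Nevanlinna theory to classify exact solutions \cite{Eremenko}.

Section II states and proves the two theorems. Section III applies them to fibers, and Section IV discusses their limits. The degenerate cases of the proof are treated in the Appendices.

\section{Classification of vector nonlinear wave solutions}

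We consider the coupled equations
\begin{equation}\label{model}
i\psi_{j,z}+\sigma_j\psi_{j,tt}+2\big(g_{j1}|\psi_1|^2+g_{j2}|\psi_2|^2\big)\psi_j=0,\qquad j=1,2,
\end{equation}
for the mode envelopes $\psi_j$ at distance $z$ and retarded time $t$. The coefficients are real, and $\sigma_1\sigma_2g_{12}g_{21}\neq0$. Conjugating $\psi_j$ reverses the signs of $\sigma_j,g_{j1},g_{j2}$, so we take $\sigma_1,\sigma_2>0$. The \emph{Manakov case}, whether focusing, defocusing or mixed, is then
\begin{equation}\label{manakov}
\sigma_1=\sigma_2,\qquad g_{11}=g_{21},\qquad g_{12}=g_{22}.
\end{equation}
For a background with amplitudes $s_1,s_2>0$ and real frequencies $k_1,k_2$, write
\[
\psi_j=s_ju_j\exp\big[ik_jt+i(2g_{j1}s_1^2+2g_{j2}s_2^2-\sigma_jk_j^2)z\big].
\]
A \emph{rational RW} is a solution in which $u_1,u_2$ are rational in $(t,z)$, are smooth on the real plane, tend to $1$ as $t^2+z^2\to\infty$, and are not both equal to $1$.

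\medskip\noindent\textbf{Theorem 1.} \emph{Suppose that \eqref{manakov} fails. A rational RW exists if and only if}
\begin{equation}\label{cond}
\sigma_1=\sigma_2,\qquad k_1=k_2,\qquad g_{11}s_1^2+g_{12}s_2^2=g_{21}s_1^2+g_{22}s_2^2>0 .
\end{equation}
\emph{In that case every rational RW has $u_1=u_2$, and so reduces to a RW of the scalar focusing NLSE.}

\medskip
For the second theorem put
\[
T_1=\frac{\sigma_1g_{21}}{\sigma_2g_{11}},\qquad T_2=\frac{\sigma_2g_{12}}{\sigma_1g_{22}} .
\]
We call the coefficients \emph{nonresonant} if $g_{11}g_{22}\ne0$, neither $T_j$ is a triangular number $1,3,6,\dots$, $T_1T_2\neq1$, and $(T_1-2)(T_2-2)\neq1$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let the coefficients be nonresonant. Let $\psi_1,\psi_2$ solve \eqref{model} and extend to meromorphic functions of finite order on $\mathbb C^2$, with $\psi_j$ and $\psi_{j,t}$ bounded on $\mathbb R^2$. Then either $\psi_1,\psi_2$ are linearly dependent, or both intensities are functions of $t-\chi z$ for one real constant $\chi$.}

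\medskip
To prove Theorem 1, set $v_j=2\sigma_jk_j$, $D_j=\partial_z+v_j\partial_t$, and $A=(a_{jk})$ with $a_{jk}=g_{jk}s_k^2/\sigma_j$. Then
\begin{equation}\label{u}
iD_ju_j+\sigma_j(u_{j,tt}+W_ju_j)=0,\qquad W_j=2\sum_ka_{jk}(\rho_k-1),\qquad \rho_j=u_j\bar u_j .
\end{equation}
Here $\bar u_j$ is the function with conjugated coefficients, so all equations hold for complex $t,z$. We drop the index $j$ in formulas valid for each mode, and write $\Delta f=f_1-f_2$ for the difference between the modes. The flux $J=-i\sigma(\bar uu_t-u\bar u_t)$ satisfies $J^2+\sigma^2\rho_t^2=4\sigma^2\rho\,u_t\bar u_t$ and
\begin{gather}
D\rho+J_t=0,\label{mass}\\
DJ+(J^2/\rho)_t=\sigma^2\Pi,\qquad \Pi=\rho_{ttt}-(\rho_t^2/\rho)_t+2\rho W_t .\label{mom}
\end{gather}
For rational functions of $t$, expansion at $t=\infty$ shows that
\begin{equation}\label{Pi}
\rho\sim Ct^{-2},\quad W\sim-2Lt^{-2},\quad C\neq0\quad\Longrightarrow\quad \Pi=8C(L-1)t^{-5}+O(t^{-6}).
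\end{equation}
In Subsections A--C and in Appendices A and B, we fix a rational RW and assume that \eqref{manakov} fails.

\subsection{Poles of the intensities}

The poles of $\rho_1,\rho_2$ in the complex $t$ plane are finitely many algebraic functions $t_\alpha(z)$. There is at least one, since otherwise $\rho_j=1$, $J_j=0$ and $u_j=1$. Near a pole put $x=t-t_\alpha(z)$, and let $[f]_k$ be the coefficient of $x^k$ in $f$.

Suppose $u\propto x^a$ and $\bar u\propto x^b$ at leading order. Equation \eqref{u} and its conjugate give $W=-2Lx^{-2}+O(x^{-1})$ with $2L=a(a-1)=b(b-1)$. Thus $L\in\{0,1,3,6,\dots\}$. If $\rho$ has a pole, then $a+b<0$, so $a=b=-\ell$ with $\ell\geq1$, and $L=\ell(\ell+1)/2$. By \eqref{mass} the residues of $\rho_j$, and hence those of $W_j$, do not depend on $z$. So $W_j$ is a sum of principal parts with constant coefficients, and its double poles cannot cancel when they merge.

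\medskip\noindent\textbf{Lemma 1.} \emph{No pole has $t_\alpha''\equiv0$.}

\emph{Proof.} Let $t_\alpha=\chi z+t_0$ be a pole of $\rho_j$. If $\chi$ is not real, then $t_\alpha(z_0)$ is real for some real $z_0$. As $z\to z_0$, $W_j$ tends to a rational function of $t$ with a real double pole. This is impossible because $W_j$ is bounded on $\mathbb R^2$. If $\chi$ is real, then $W_j(\chi z+y,z)$ tends, as $z\to\infty$, to a rational function of $y$ with a double pole. This is impossible because $W_j\to0$. $\square$

\medskip
Now write $u=\sqrt\rho\,e^{i\kappa x+i\phi}$ with $\kappa=(t_\alpha'-v)/2\sigma$. In the variables $(x,z)$,
\begin{equation}\label{phase}
\frac{(\sqrt\rho)_{xx}}{\sqrt\rho}+W+\kappa^2=\frac{t_\alpha''x}{2\sigma^2}+\frac{\phi_z}{\sigma}+\phi_x^2,\qquad \rho_z+2\sigma(\rho\phi_x)_x=0 .
\end{equation}
At a pole of $\rho$ the phase $\phi$ is regular, and the second equation gives $\phi=\phi_0(z)+O(x^2)$. The function $e^{2i\phi_0}$ is algebraic, being the ratio of the leading coefficients of $u$ and $\bar u$. With $\rho=-mx^{-2\ell}\exp(\sum_{k\ge1}S_kx^k)$, the first equation gives
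\begin{equation}\label{general}
\begin{gathered}
{}[W]_{-1}=\ell S_1,\qquad [W]_0+(1-2\ell)S_2+\tfrac14S_1^2=\phi_0'/\sigma-\kappa^2,\\
{}[W]_1+3(1-\ell)S_3+S_1S_2=t_\alpha''/2\sigma^2 .
\end{gathered}
\end{equation}

Appendix A shows that $\rho_1$ and $\rho_2$ have no common pole when $\det A=0$. Since $W_1,W_2$ have at most double poles and $a_{12}a_{21}\ne0$, it follows that $\ell=1$ always. Denote the principal part of $\rho_j$ by $P_j^\alpha(x)=-m_j^\alpha x^{-2}+r_j^\alpha x^{-1}$. Then $Am^\alpha=L^\alpha$, where $L^\alpha=(L_1^\alpha,L_2^\alpha)$, and there are three cases.

Case 1: Only $\rho_1$ has a pole. Then $m^\alpha=(1/a_{11},0)$ and $L^\alpha=(1,T_1)$, so $T_1=a_{21}/a_{11}$ is a positive triangular number. We call this a pole of type 1.

Case 2: Only $\rho_2$ has a pole. Then $m^\alpha=(0,1/a_{22})$ and $L^\alpha=(T_2,1)$, with $T_2$ positive and triangular. We call this a pole of type 2.

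Case 3: The pole is common to both. Then $L^\alpha=(1,1)$ and $m^\alpha=(m_1,m_2):=A^{-1}(1,1)$, with $m_1m_2\neq0$.

In every case $m^\alpha$ is real and constant, and $L_1^\alpha,L_2^\alpha\geq1$. The principal parts are constant, so \eqref{phase} now gives $\phi=\phi_0+O(x^3)$. Its $x^2$ coefficient is then $[W]_2+2S_4+S_2^2+\frac32S_1S_3=0$. In terms of
\[
\rho=-mx^{-2}(1+dx+ex^2+fx^3+hx^4+\cdots),
\]
the local relations are $[W]_{-1}=d$ and
\begin{align}
[W]_0-e+\tfrac34d^2&=\phi_0'/\sigma-\kappa^2,\label{l0}\\
[W]_1+d\,(e-\tfrac12d^2)&=t_\alpha''/2\sigma^2,\label{l1}\\
[W]_2+2h&=\tfrac12d\,\big(f-[W]_1+t_\alpha''/2\sigma^2\big).\label{l2}
\end{align}

At a pole of type 1 or 2, the definition of $W$ gives $[W]_{-1}=-2d$ for the singular mode. Hence $d=0$. When common poles exist, put
\[
p=a_{12}m_2\ne0,\qquad q=a_{21}m_1\ne0,\qquad B=(a_{jk}m_k)=\begin{pmatrix}1-p&p\\ q&1-q\end{pmatrix},\qquad E_j=a_{j1}+a_{j2}.
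\]
At a common pole, in vector notation,
\begin{equation}\label{WB}
[W]_{-1}=-2Bd,\qquad [W]_0=-2Be-2E .
\end{equation}
Thus $(1+2B)d=0$. The eigenvalues of $B$ are $1$ and $1-p-q$. So a nonzero residue requires
\begin{equation}\label{res}
p+q=\tfrac32,\qquad d^\alpha=\beta_\alpha\,(p,-q),
\end{equation}
with a constant $\beta_\alpha$. If poles of type 1 and common poles both exist, then $q=T_1(1-p)$, and $\det B\neq0$ forces $T_1>1$. If in addition $p+q=\frac32$, then
\begin{equation}\label{pq}
1-p=\frac1{2(T_1-1)}>0,\qquad p>0,\qquad q>0 .
\end{equation}

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\sigma_1=\sigma_2$. If $\Delta([W]_0-e+\frac34d^2)$ is independent of $z$ at a common pole, then it is zero, and $v_1=v_2$.}

\emph{Proof.} Call this constant $C$. By \eqref{l0},
\[
\Delta\phi_0'/\sigma=C+(v_2-v_1)(2t_\alpha'-v_1-v_2)/4\sigma^2 .
\]
So both $\Delta\phi_0$ and $e^{2i\Delta\phi_0}$ are algebraic. A nonconstant algebraic function has a pole on its compact Riemann surface, where its exponential has an essential singularity. Hence $\Delta\phi_0'=0$. Lemma 1 gives $v_1=v_2$, and then $C=0$. $\square$

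\subsection{Pole clusters at large propagation distance}

Partial fractions and \eqref{mass} give
\begin{equation}\label{pf}
\rho=1+\sum_\gamma P^\gamma(t-t_\gamma),\qquad J=\sum_\gamma(t_\gamma'-v)P^\gamma(t-t_\gamma).
\end{equation}
Fix a pole $\alpha$ and put $I=\sum_\gamma(t_\gamma'-t_\alpha')P^\gamma(t-t_\gamma)$, so that $J=2\sigma\kappa(\rho-1)+I$. In the variables $(x,z)$, Eq.~\eqref{mom} becomes
\begin{equation}\label{frame}
t_\alpha''(\rho-1)+I_z+\big[(2\sigma\kappa-I)^2/\rho\big]_x=\sigma^2\Pi .
\end{equation}

We take limits in which $\zeta=z-z_0\to0$ or $\zeta=z\to\infty$, with $\zeta>0$. Each difference $t_\gamma-t_\alpha$ is a convergent Puiseux series. Its $k$th derivative is therefore $O(|t_\gamma-t_\alpha|\zeta^{-k})$. Put $x=\lambda y$, where $\lambda\le1$ is a power of $\zeta$. Locally uniformly for complex $y$ outside a finite set, $\lambda^2\rho$ and $\lambda^2W$ converge to rational functions of $y$, and
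\begin{equation}\label{est}
I=O(\lambda^{-1}\zeta^{-1}),\qquad I_z=O(\lambda^{-1}\zeta^{-2}).
\end{equation}

Take $\lambda=1$. Suppose that $t_\alpha\to\infty$ at a finite $z_0$, or that $t_\alpha'\to\infty$ as $z\to\infty$. In both cases $\kappa\to\infty$ and $\kappa\zeta\to\infty$. Dividing \eqref{frame} by $\kappa^2$, we find that the limits of $\rho_1$ and $\rho_2$ are constant. This contradicts the double pole of the limit of $W$. Hence \emph{the poles are finite at finite $z$, and $t_\alpha'$ has a finite limit $\chi_\alpha$ as $z\to\infty$.}

The \emph{cluster} of $\alpha$ is the set of poles $\gamma$ for which $t_\gamma-t_\alpha$ has a finite limit $x_\gamma$ as $z\to\infty$. For the rest of this subsection $\rho$, $W$ and $\kappa$ denote the limits. Thus $\rho=1+\sum P^\gamma(x-x_\gamma)$, summed over the cluster, and $\kappa_j=(\chi_\alpha-v_j)/2\sigma_j$. Equation \eqref{frame} gives $4\kappa^2(1/\rho)_x=\Pi$. Since $\Pi=2\rho\,[(\sqrt\rho)_{xx}/\sqrt\rho+W]_x$, this integrates to
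\begin{equation}\label{tw1}
(\sqrt\rho)_{xx}/\sqrt\rho+W+\kappa^2=\kappa^2/\rho^2 .
\end{equation}
Multiplying by $\rho^2$ and differentiating, we get
\begin{equation}\label{tw2}
\rho_{xxx}+4(W+\kappa^2)\rho_x+2W_x\rho=0 .
\end{equation}

The points $x_\gamma$ are distinct. To see this, sum over the poles that arrive at one point. We have $A\sum m^\gamma=\sum L^\gamma\neq0$, so some $\rho_j$ has a double pole there. The leading term of \eqref{tw2} gives $\sum L_j^\gamma=1$, so the sum has one term. By \eqref{tw1}, relations \eqref{l0} and \eqref{l1} hold in the limit with $\phi_0'$ and $t_\alpha''$ replaced by $0$.

Next expand \eqref{tw2} at $x=\infty$. Let $K=\mathrm{diag}(\kappa_1^2,\kappa_2^2)$, and let $R=\sum r^\gamma$ be the total residue of the cluster. Order $x^{-2}$ gives
\begin{equation}\label{far0}
(K+A)R=0 .
\end{equation}
If $R=0$, write $\rho_j=1-M_jx^{-2}+\cdots$ and $\Lambda=AM$. Order $x^{-3}$ gives $(K+A)M=0$. Order $x^{-5}$ gives $16\big((K+A)\rho^{(4)}\big)_j=24M_j(1-\Lambda_j)$, where $\rho^{(4)}$ is the vector of coefficients of $x^{-4}$. The matrix $\mathrm{diag}(a_{21},a_{12})(K+A)$ is symmetric, so $(a_{21}M_1,a_{12}M_2)$ annihilates $K+A$ from the left. Therefore
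\begin{equation}\label{far}
\kappa_j^2M_j=-\Lambda_j,\qquad a_{21}M_1^2(\Lambda_1-1)+a_{12}M_2^2(\Lambda_2-1)=0 .
\end{equation}

We also need two elementary identities. Take distinct numbers $x_\alpha$ and any collection of $\nu$ unordered pairs of them. Let $F_k(\alpha)=\sum(x_\alpha-x_\gamma)^{-k}$, summed over the partners $\gamma$ of $\alpha$. Adding the two terms that belong to each pair gives
\begin{equation}\label{pairs}
\sum_\alpha x_\alpha F_3=\frac12\sum_\alpha F_2,\qquad \sum_\alpha x_\alpha^3F_3=\frac32\sum_\alpha x_\alpha^2F_2-\frac\nu2 .
\end{equation}

\subsection{Rational rogue waves}

\noindent\textbf{Lemma 3.} \emph{All residues $r_j^\alpha$ vanish.}

This is immediate from \eqref{res} unless $p+q=\frac32$. That case is settled in Appendix B.

\medskip\noindent\textbf{Lemma 4.} \emph{Every pole is common to $\rho_1$ and $\rho_2$.}

\emph{Proof.} By symmetry it suffices to exclude type 1. Suppose a cluster has $N_1\geq1$ poles of type 1, $N_2$ of type 2, and $N_0$ common poles. By Lemma 3, $M=\sum m^\gamma$ is real, and $\Lambda_j=\sum L_j^\gamma\geq1$. By \eqref{far}, $M_j\neq0$, and $\kappa_j$ is real exactly when $M_j<0$. But $\kappa_j$ is real exactly when $\chi_\alpha$ is real. Hence $M_1M_2>0$.

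Since $M_2\neq0$, the cluster has a second pole, so $\Lambda_1,\Lambda_2\geq2$. The last equation in \eqref{far} then gives $a_{12}a_{21}<0$. Thus the numbers
\[
a_{21}M_1=T_1N_1+qN_0,\qquad a_{12}M_2=T_2N_2+pN_0
\]
have opposite signs. (The term $T_2N_2$ is absent if $N_2=0$.) So $N_0\geq1$, and $p,q$ are not both positive. By \eqref{pq}, $p+q\neq\frac32$. Also $N_2=0$. Otherwise $q=T_1(1-p)$ and $p=T_2(1-q)$ with $T_1,T_2>1$, which gives $p=T_2(T_1-1)/(T_1T_2-1)>0$ and likewise $q>0$.

Let $w$ and $\tilde w$ be the sums of $-(x-x_\gamma)^{-2}$ over the common and type 1 poles of the cluster. In the limit,
\[
\rho_2=1+m_2w,\qquad W_1=2w+2\tilde w,\qquad W_2=2w+2T_1\tilde w .
\]
At a common pole, \eqref{l1} gives $[W_1]_1=[W_2]_1=0$. As $T_1\neq1$, we get $[w]_1=0$. The matrix $1+2B$ is invertible, so \eqref{l0} and \eqref{WB} show that $e_2$, and hence $[w]_0$, is the same at all common poles.

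Apply \eqref{pairs} to all pairs of common poles. We have shown that $F_3=0$ and that $F_2$ is independent of $\alpha$. The first identity gives $F_2=0$, and the second gives $\nu=0$. So $N_0=1$ and $\rho_2=1-m_2(x-x_0)^{-2}$, whose second derivative has no zero. But at a pole of type 1, the residue of the left side of \eqref{tw2} for $j=2$ is $-4T_1\rho_{2,xx}$, and it must vanish. This is a contradiction. $\square$

\medskip\noindent\emph{Proof of Theorem 1.} By Lemmas 3 and 4,
\[
\rho_j=1+m_jw,\qquad W_1=W_2=2w,\qquad w=-\sum_\gamma(t-t_\gamma)^{-2}.
\]
Equation \eqref{l1} reads $t_\alpha''=4\sigma_j^2[w]_1$ for both $j$, so $\sigma_1=\sigma_2$ by Lemma 1. Since $e_j=-1/m_j-[w]_0$, Lemma 2 gives $v_1=v_2$ and $m_1=m_2=m$. Hence $k_1=k_2$ and $E_1=E_2=1/m$. By \eqref{pf}, $\rho_1=\rho_2$ and $J_1=J_2$. As $u_t/u=(\rho_t+iJ/\sigma)/2\rho$ and $u_j\to1$, we get $u_1=u_2=u$.

It remains to show that $m>0$. The function $u$ solves the scalar NLSE with $W=2(\rho-1)/m$, which conserves
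\[
H=\int_{\mathbb R}\Big[\frac{J^2+\sigma^2\rho_t^2}{4\sigma^2\rho}-\frac{(\rho-1)^2}m\Big]dt .
\]
As $z\to\infty$, $\rho\to1$ uniformly on the real line. Every cluster limit is nonconstant, so $|\mathrm{Im}\,t_\gamma|\to\infty$ for all $\gamma$. The $t_\gamma'$ stay bounded, and \eqref{pf} gives $H\to0$. If $m<0$, then $H$ is a positive constant, which is impossible. This proves \eqref{cond}.

Conversely, assume \eqref{cond} and put $\Gamma=g_{11}s_1^2+g_{12}s_2^2$. The known scalar reduction \cite{Peregrine,Bludov} gives the rational RW
\[
u_1=u_2=1-\frac{4(1+4i\Gamma z)}{1+4\Gamma(t-vz)^2/\sigma+16\Gamma^2z^2}.\qquad\square
\]

\subsection{Breathers and semi-rational waves}

We now prove Theorem 2. Its class of functions contains all rational expressions in $t$, $z$ and exponentials of linear functions, which is the form of the three families in \cite{ZhaoLiu}. We may assume that neither mode vanishes identically. We use the notation above with $u_j=\psi_j$, $v_j=0$, $a_{jk}=g_{jk}/\sigma_j$ and $W_j=2\sum_ka_{jk}\rho_k$. The matrix $A$ is invertible because $T_1T_2\neq1$.

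Call a meromorphic function of finite order \emph{small} if its Nevanlinna proximity function at radius $r$ is $O(\log r)$, outside a set of $r$ of finite measure. Small functions form a ring. By the lemma on the logarithmic derivative in several variables \cite{Vitter}, $f_t/f$ and $f_z/f$ are small whenever $f\not\equiv0$ has finite order. So derivatives of small functions are small. By \eqref{u}, $W_j$ is small, and hence so are $\rho_j$, $J_j$ and $\psi_{j,t}\bar\psi_{j,t}$. A small entire function is a polynomial. If it is also bounded on $\mathbb R^2$, it is constant.

Let $\psi_j$ and $\bar\psi_j$ have orders $a$ and $b$ along a line $z=z_0$. The residue of $W_j$ there equals both $-ia/\sigma_j$ and $ib/\sigma_j$, so $a+b=0$. Then both $\rho_j$ are regular, so $W_j$ is regular and $a=b=0$. Every polar curve is therefore of the form $t=t_\alpha(z)$ at its generic points, and the local analysis of Subsection A applies. Types 1 and 2 are excluded because $T_1,T_2$ are not triangular. Residues are excluded because $p+q=\frac32$ is equivalent to $(T_1-2)(T_2-2)=1$. Also $m_1m_2\neq0$, since $T_j\ne1$.

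It follows that $\rho_2/m_2-\rho_1/m_1$ is entire, small and bounded, and hence constant. By \eqref{mass}, $J_2/m_2-J_1/m_1$ depends on $z$ only. It is then entire, and constant for the same reason. Thus
\[
\rho_1=m_1\varrho,\qquad \rho_2=m_2(\varrho+c),\qquad J_1=m_1Y,\qquad J_2=m_2(Y+c_1),\qquad W_{j,t}=2\varrho_t,
\]
with real constants $c,c_1$. If $\varrho$ has no pole, it is constant and we are done. So assume that it has one.

Suppose $\sigma_1\neq\sigma_2$. Then \eqref{l1} gives $t_\alpha''=0$, so all polar curves are lines. Let $L\ge1$ of them pass through a point, which we take as the origin. Up to holomorphic terms, $\varrho=-\sum(t-\chi_\gamma z)^{-2}$ and $Y=-\sum\chi_\gamma(t-\chi_\gamma z)^{-2}$ there. The terms of degree $-5$ in \eqref{mom} say that $\Pi=0$ for these leading parts, and \eqref{Pi} gives $L=1$. So the lines are parallel. Their slope $\chi$ is real, since otherwise they would meet $\mathbb R^2$. The function $\varrho_z+\chi\varrho_t$ is entire and small, hence a polynomial. So $\varrho$ is a bounded polynomial along each real line of slope $\chi$, and depends only on $t-\chi z$.

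Suppose $\sigma_1=\sigma_2=\sigma$. If $c\neq0$, a Galilean transformation makes $c_1=0$. Subtracting the two equations \eqref{mom}, each divided by its $m_j$, shows that
\[
c_2=\frac{(Y+c_1)^2+\sigma^2\varrho_t^2}{\varrho+c}-\frac{Y^2+\sigma^2\varrho_t^2}{\varrho}-4\sigma^2c\varrho
\]
depends on $z$ only. The two fractions equal $4\sigma^2\psi_{j,t}\bar\psi_{j,t}/m_j$. So $c_2$ is entire, small and bounded, and hence constant.

If $c=c_1=0$, then $\psi_2/\psi_1$ is independent of $t$ and $W_1=W_2$, so $\psi_2/\psi_1$ is constant. If $c=0$ and $c_1\neq0$, then $Y$ is an affine function of $\varrho$, and \eqref{mass} gives a travelling wave. If $c\neq0$ and $c_1=0$, then
\begin{equation}\label{Q}
Y^2+\sigma^2\varrho_t^2=Q(\varrho),\qquad Q(\varrho)=-\varrho(\varrho+c)(4\sigma^2\varrho+c_2/c),
\end{equation}
and \eqref{mom} becomes $Y_z=[\sigma^2\varrho_{tt}-\frac12Q'(\varrho)]_t$. Put $\chi=Y_t/\varrho_t$. The $t$ derivative of \eqref{Q} gives $\sigma^2\varrho_{tt}-\frac12Q'=-\chi Y$. Hence
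\[
Y_z=-(\chi Y)_t,\qquad \varrho_z=-\chi\varrho_t .
\]
The $z$ derivative of \eqref{Q} now reduces to $\chi_tQ(\varrho)=0$. So $Y=\chi(z)\varrho+Y_0(z)$, and the equation for $Y_z$ gives $\chi'\varrho+Y_0'=0$. Thus $\chi$ is a real constant. This proves Theorem 2. $\square$

\section{Fibers in which these vector waves can exist}

The model of \cite{ZhaoLiu} has $g_{jk}=g_k\neq0$, with dispersion coefficients of either sign. If $|\sigma_1|\neq|\sigma_2|$, both \eqref{manakov} and \eqref{cond} fail. If $\sigma_2=-\sigma_1$, conjugating one mode gives $g_{2k}=-g_{1k}$, and again both fail. So that model has no rational RW of any order unless $\sigma_1=\sigma_2$. In particular there is none when one mode has normal and the other anomalous dispersion.

Next take equal dispersions, $g_{11}=g_{22}=g$ and $g_{12}=g_{21}=Tg$ with $T>0$, $T\neq1$. The value $T=2/3$ describes a linearly birefringent fiber, and $T=2$ describes two circular polarizations \cite{Agrawal}. By Theorem 1, rational RWs require anomalous dispersion ($g>0$), equal powers and equal group velocities. The bright-dark RWs and the RW pairs of \cite{ZhaoLiu} have $k_1\neq k_2$, and no rational RW exists on such a background in these fibers. Both values of $T$ are nonresonant. So by Theorem 2, a bounded closed-form breather or collision in the class considered there must have proportional components.

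For the known Manakov RWs, existence coincides with baseband modulation instability \cite{Baronio14}. This equivalence does not extend to other fibers. Take $\sigma_j=s_j=1$, $k_j=0$, $g=-1$ and $T=2$. Out-of-phase perturbations of frequency $\Omega$ grow at the rate $|\Omega|\sqrt{4-\Omega^2}$, so the instability reaches down to zero frequency. Yet the common value in \eqref{cond} is $-3$, and no rational RW exists.

\section{Discussion and Conclusion}

We have shown that a rational RW in a two-mode Kerr fiber is either a Manakov solution or one scalar RW shared by both modes. The scalar alternative occurs exactly under the conditions \eqref{cond}. For nonresonant coefficients, travelling waves and scalar waves exhaust the bounded meromorphic solutions of Theorem 2.

The restriction to two modes is essential. Let $\tau=1+t^2+z^2$ and $w=\partial_t^2\log\tau$. Substitution shows that the fundamental Manakov profiles
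\[
u^{(v)}=1+\frac{4\,[\,i(vt-z)-1\,]}{(1+v^2)\,\tau}
\]
satisfy $i(u_z+vu_t)+u_{tt}+2wu=0$, and that
\[
|u^{(0)}|^2-1=4w,\qquad |u^{(3)}|^2+|u^{(-3)}|^2-2=-\tfrac{16}{25}w .
\]
Hence $(u^{(-3)},u^{(0)},u^{(3)})$ solves the three-mode version of \eqref{u} with $\sigma_j=1$ and
\[
(g_{jk})=\begin{pmatrix}1&2&1\\2&3&2\\1&2&1\end{pmatrix},\qquad (s_j)=(\tfrac54,\tfrac12,\tfrac54),\qquad (k_j)=(-\tfrac32,0,\tfrac32).
\]
At the origin the three relative amplitudes are $3/5$, $3$ and $3/5$. This is an exact dark-bright-dark RW in a system that is not of Manakov type.

Our theorems concern exact solutions in the stated classes. They do not exclude nonrational RWs outside these classes, or the large transient events seen in simulations \cite{Bludov,AH}. The resonant coefficients in Theorem 2, and the classification for three or more modes, remain open.

\section*{Appendix A: Singular coupling matrices}

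Let $\det A=0$, so that $W_2$ is a constant multiple of $W_1$ and all $a_{jk}\neq0$. Suppose that $\rho_1$ and $\rho_2$ have a common pole, of orders $2\ell_1$ and $2\ell_2$. Since $W_1$ has at most a double pole, $\ell_1=\ell_2=\ell$. Then $L_1=L_2\neq0$, so $W_1=W_2=W$ and the rows of $A$ are equal. As \eqref{manakov} fails, $\sigma_1\neq\sigma_2$. By \eqref{general}, $S_1=[W]_{-1}/\ell$ is the same constant for both modes, and
\begin{equation}\label{A1}
(1-2\ell)\Delta S_2=\Delta(\phi_0'/\sigma-\kappa^2),\qquad 3(1-\ell)\Delta S_3+S_1\Delta S_2=\tfrac12t_\alpha''\,\Delta(\sigma^{-2}).
\end{equation}
We show that $t_\alpha''=0$, contrary to Lemma 1.

If $\ell=1$, the definition of $W$ gives $[W]_{-1}=S_1[W]_{-2}=-2S_1$. So $S_1=0$, and \eqref{A1} gives $t_\alpha''=0$.

If $\ell\geq2$, the leading terms of the two intensities cancel in $W$. Up to an additive constant,
\[
W=C(z)\,x^{-2\ell}\big[\Delta S_2\,x^2+(\Delta S_3+S_1\Delta S_2)x^3+\cdots\big],\qquad C\neq0 .
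\]
For $\ell\geq3$ this forces $\Delta S_2=\Delta S_3=0$, so $t_\alpha''=0$. For $\ell=2$ it gives $C\Delta S_2=-6$ and $C(\Delta S_3+S_1\Delta S_2)=2S_1$. Hence $\Delta S_3=-\frac43S_1\Delta S_2$, and \eqref{A1} becomes
\[
\tfrac12t_\alpha''\,\Delta(\sigma^{-2})=\tfrac53S_1\,\Delta(\kappa^2-\phi_0'/\sigma).
\]
We may assume $S_1\neq0$. Here $\Delta(\kappa^2)$ is a polynomial of degree exactly two in $t_\alpha'$. Each $\phi_0'$ is a multiple of the logarithmic derivative of an algebraic function, so it is $O(1/\zeta)$ both for $\zeta=z-z_0\to0$ and for $\zeta=z\to\infty$.

Suppose $t_\alpha'$ has leading order $\zeta^{-\nu}$ at a finite point, with $\nu>0$. Then $\nu\neq1$, because $t_\alpha$ contains no logarithm. So $t_\alpha''\propto\zeta^{-\nu-1}$ and $(t_\alpha')^2\propto\zeta^{-2\nu}$ have different orders, and nothing balances the larger one. If $t_\alpha'\to\infty$ as $z\to\infty$, nothing balances $(t_\alpha')^2$. Thus $t_\alpha'$ is a bounded algebraic function, and is constant. $\square$

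\section*{Appendix B: Vanishing of the residues}

Suppose that \eqref{res} holds with some $\beta_\alpha\neq0$. The expression $a_{21}\rho_1W_{1,t}+a_{12}\rho_2W_{2,t}$ is the $t$ derivative of a rational function. By \eqref{mom}, the residue of $a_{21}J_1/\sigma_1^2+a_{12}J_2/\sigma_2^2$ at $t_\alpha$ is therefore independent of $z$. By \eqref{pf} and $r_j=-m_jd_j$, this means $\beta_\alpha pq\,t_\alpha''\Delta(\sigma^{-2})=0$. Hence $\sigma_1=\sigma_2=\sigma$.

Since $\Delta(Be)=(1-p-q)\Delta e=-\frac12\Delta e$, Eq.~\eqref{WB} gives $\Delta([W]_0-e)=-2\Delta E$. Lemma 2 now shows that $v_1=v_2=v$, and that at every common pole
\begin{equation}\label{beta}
\tfrac34\beta_\gamma^2(p^2-q^2)=2\Delta E .
\end{equation}

\medskip\noindent\emph{The case $p=q$.} Here $p=q=\frac34$, and $\Delta E=0$ gives $m_1=m_2=m$. The symmetric matrix $A$ has the eigenvalue $1/m$ on $(1,1)$ and $-1/2m$ on $(1,-1)$. All residues are multiples of $(1,-1)$, so
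\[
W_1+W_2=\frac2m(\rho_1+\rho_2-2)=-2\sum_\gamma\frac{L_1^\gamma+L_2^\gamma}{(t-t_\gamma)^2}.
\]
Expand in homogeneous terms for large $(t,z)$. Since $u_j\to1$, the function $u_j-1$ has degree at most $-1$. By \eqref{u} and the invertibility of $A$, the functions $W_j$, $\rho_j-1$ and $J_j$ have degree at most $-2$. Equations \eqref{mass} and \eqref{mom} then show that $D^2\rho_j+2\sigma^2W_{j,tt}$ has degree at most $-6$.

Consequently $D^2+(4\sigma^2/m)\partial_t^2$ annihilates $\sum(L_1^\gamma+L_2^\gamma)(t-\chi_\gamma z)^{-2}$. The coefficients of this sum are positive, so $\kappa_1^2=\kappa_2^2=-1/m$ for every cluster. Then \eqref{far0} gives $R=0$, and $(K+A)M=0$ gives $M_1=M_2$. Thus $\Lambda_1=\Lambda_2=\frac12\sum(L_1^\gamma+L_2^\gamma)$, summed over the cluster. This is at least the number of poles in the cluster, and it equals $1$ by \eqref{far}. So each cluster is a single pole, with residue $R=0$. This is a contradiction.

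\medskip\noindent\emph{The case $p\neq q$.} By \eqref{beta}, all common poles have the same nonzero $\beta_\gamma^2$. So we can write
\[
d_j^\gamma=\eta_\gamma\delta_j,\qquad \eta_\gamma=\pm1,\qquad \delta_1\delta_2\neq0,\qquad \delta_1\neq\delta_2 .
\]
Types 1 and 2 cannot both occur. Otherwise \eqref{pq} and its analogue for type 2 give $(T_1-1)^{-1}+(T_2-1)^{-1}=1$, so $T_1=T_2=3$ and $p=q$. We may assume that type 2 is absent. Then $L_1^\gamma=1$ for every pole, and by \eqref{pq} all the $m_1^\gamma$ have the same sign.

A common pole is finite at finite $z$, is $O(z)$ at infinity, and is not linear. So it has a finite branch point, where at least two common poles collide. Move this collision to $t=z=0$. Let it involve $n\geq2$ common poles and $n_1$ poles of type 1. We show in three steps that it cannot occur.

\emph{Step 1: the colliding poles satisfy $t_\gamma=c_\gamma\sqrt z+o(\sqrt z)$ with distinct $c_\gamma$.} Use \eqref{frame} and \eqref{est} for $j=1$, with $\lambda\to0$. The limit of $\lambda^2\rho_1$ behaves as $Cy^{-2}$ at infinity with $C\neq0$, because the $m_1^\gamma$ have one sign. Also $\kappa=O(1/z)$.

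For $\lambda=\sqrt z$, every term of \eqref{frame} other than the first is $O(z^{-5/2})$. So $t_\alpha''=O(z^{-3/2})$ and $t_\alpha=O(\sqrt z)$. Suppose next that some $t_\gamma-t_\alpha$ has order $\lambda=z^\nu$ with $\nu>\frac12$. After multiplication by $\lambda^5$, the left side of \eqref{frame} tends to zero. So the limit satisfies $\Pi=0$, while $W\sim-2Ly^{-2}$ with $L\geq2$. This contradicts \eqref{Pi}.

\emph{Step 2: $n_1=0$.} Let $C_k=\sum c_\gamma^k$, summed over the $n$ common poles. Continuation around $z=0$ permutes these poles and reverses $\sqrt z$, so $C_k=0$ for odd $k$. Replace $(t,z)$ by $(\epsilon t,\epsilon^2z)$ and let $\epsilon\to0$. The limits of $-\epsilon^2\rho_2/m_2$, $-\epsilon^3J_2/m_2$ and $\epsilon^2W_2$ satisfy \eqref{mom} with $v=0$. By \eqref{pf}, their expansions at $t=\infty$ are
\[
nt^{-2}+\cdots,\qquad C_2t^{-3}+2C_4zt^{-5}+\cdots,\qquad -2Lt^{-2}+\cdots,
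\]
where $L=\sum L_2^\gamma\geq n+n_1$ is summed over all colliding poles. The $t^{-5}$ term of \eqref{mom} gives
\begin{equation}\label{C4}
C_4-2C_2^2/n=4\sigma^2n(L-1).
\end{equation}

Now take the $z^{-3/2}$ terms of \eqref{l1} at a common pole. The type 1 poles, if any, enter the two equations with the different weights $1$ and $T_1$. So their contribution vanishes, and
\begin{equation}\label{locus}
c_\alpha=-32\sigma^2\sum_{\gamma\neq\alpha}(c_\alpha-c_\gamma)^{-3},
\end{equation}
where only common poles are summed. By Appendix C, the left side of \eqref{C4} is then at most $4\sigma^2n(n-1)$. Hence $n_1=0$ and $L=n$.

\emph{Step 3: the residues contradict \eqref{C4}.} Put $w=-\sum(t-t_\gamma)^{-2}$ and $b=\sum\eta_\gamma(t-t_\gamma)^{-1}$, summed over the colliding poles. Near the origin, $\rho_j=m_j(w-\delta_jb)$ and $W_j=2w+\delta_jb$, up to bounded terms holomorphic in $t$. Let $F_k$ and $G_k$ be the sums of $(t_\alpha-t_\gamma)^{-k}$ over the other colliding poles with $\eta_\gamma=\eta_\alpha$ and with $\eta_\gamma=-\eta_\alpha$, respectively. Then
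\[
[w]_0=-(F_2+G_2),\qquad [w]_1=2(F_3+G_3),\qquad [b]_k=(-1)^k\eta_\alpha(F_{k+1}-G_{k+1})\quad(k\ge0).
\]
Equations \eqref{l1} and \eqref{l2} become
\begin{align*}
t_\alpha''/2\sigma^2&=4(F_3+G_3)+2\delta_j\eta_\alpha G_2+\delta_j^2(F_1-G_1)+O(1),\qquad j=1,2,\\
t_\alpha''/2\sigma^2&=12F_3+O(1).
\end{align*}
Subtracting the first two gives $2\eta_\alpha G_2=-(\delta_1+\delta_2)(F_1-G_1)+O(1)$. Therefore
\begin{equation}\label{FG}
G_2=O(z^{-1/2}),\qquad 8F_3-4G_3+\delta_1\delta_2(F_1-G_1)=O(1).
\end{equation}

Multiply the second relation by $t_\alpha'$ and sum over $\alpha$. The right side becomes $O(z^{-1/2})$. The terms with $F_3$ and $G_3$ form the derivative of a Puiseux series, so they contain no $z^{-1}$ term. The remaining term is
\[
\delta_1\delta_2\sum_{\alpha<\gamma}\eta_\alpha\eta_\gamma\frac{d}{dz}\log(t_\alpha-t_\gamma)=\frac{\delta_1\delta_2}{2z}\sum_{\alpha<\gamma}\eta_\alpha\eta_\gamma+o(z^{-1}).
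\]
So $\sum_{\alpha<\gamma}\eta_\alpha\eta_\gamma=0$. Exactly half of all pairs, namely $n(n-1)/4$, therefore have opposite signs.

Finally take leading coefficients, and now form $G_k$ from the numbers $c_\gamma$. From \eqref{FG} and the equation for $F_3$, we get $G_2=0$ and $G_3=-c_\alpha/48\sigma^2$. The identities \eqref{pairs}, applied to the pairs of opposite sign, give
\[
C_2=0,\qquad C_4=6\sigma^2n(n-1).
\]
But \eqref{C4} with $L=n$ then gives $C_4=4\sigma^2n(n-1)$. This is impossible for $n\geq2$, and Lemma 3 is proved. $\square$

\section*{Appendix C: An inequality for colliding poles}

We show that $n$ distinct numbers satisfying \eqref{locus} obey
\begin{equation}\label{ineq}
C_4-2C_2^2/n\leq4\sigma^2n(n-1),
\end{equation}
the left side being real. Put $c_\gamma=(2i\sigma)^{1/2}y_\gamma$, so that $y_\alpha=8\sum_{\gamma\ne\alpha}(y_\alpha-y_\gamma)^{-3}$. This says that the potential
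\[
U(y)=y^2/4+2\sum_\gamma(y-y_\gamma)^{-2}
\]
has no linear term in its Laurent series at any pole. By the criterion of \cite{DG}, all eigenfunctions of $-\partial_y^2+U$ are then meromorphic. Oblomkov's theorem \cite{Oblomkov} states that such a potential equals $y^2/4-2(\log H_\mu)''$ up to a constant. Here $H_\mu$ is the monic Wronskian of the Hermite polynomials $\mathrm{He}_{\mu_1+l-1},\dots,\mathrm{He}_{\mu_l}$, for a partition $\mu=(\mu_1,\dots,\mu_l)$. So the $y_\gamma$ are the zeros of $H_\mu$, and $\mu$ is a partition of $n$.

Let $X_k=\sum(j-i)^k$, summed over the boxes $(i,j)$ of $\mu$. Let $K_2$, $K_3$ and $K_{22}$ be the scalars by which the sums of all transpositions, all 3-cycles and all products of two disjoint transpositions act in the irreducible representation $\mu$ of the symmetric group. The character formula for the coefficients of $H_\mu$ \cite{BDS} gives
\[
H_\mu=y^n-K_2y^{n-2}+K_{22}y^{n-4}-\cdots .
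\]
One has $K_2=X_1$ and $K_3=X_2-\binom n2$ \cite{Jucys}. Multiplying transpositions in pairs gives $K_2^2=\binom n2+3K_3+2K_{22}$. Newton's identities then yield
\begin{equation}\label{ps}
\sum y_\gamma^2=2X_1,\qquad \sum y_\gamma^4=2K_2^2-4K_{22}=6X_2-2n(n-1).
\end{equation}

The function
\[
\frac1y\prod_{(i,j)\in\mu}\frac{(y-j+i)^2}{(y-j+i)^2-1}
\]
is the Cauchy transform of a probability measure on $\mathbb R$, Kerov's transition measure \cite{Kerov}. Expansion at $y=\infty$ gives its first four moments:
\[
\omega_1=0,\qquad \omega_2=n,\qquad \omega_3=2X_1,\qquad \omega_4=3X_2+\tfrac12n(n+1).
\]
The Cauchy--Schwarz inequality for $y$ and $y^2-\omega_2$ gives $\omega_3^2\leq\omega_2(\omega_4-\omega_2^2)$. That is, $6X_2-8X_1^2/n\geq n(n-1)$. By \eqref{ps},
\[
C_4-2C_2^2/n=-4\sigma^2\big[6X_2-8X_1^2/n-2n(n-1)\big]\leq4\sigma^2n(n-1),
\]
which is \eqref{ineq}. $\square$

\end{document}
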